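\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setenumerate[1]{label={\arabic*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

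\title[Integrable flows with nilpotent or monomial isotropy]
{Integrable geodesic flows on homogeneous spaces with nilpotent or monomial isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bolsinov $\&$ Jovanovi\'c conjectured that the geodesic flow of a normal metric on any compact homogeneous space $G/H$ is Liouville integrable by integrals polynomial in the momenta. The classical constructions need a vector or a chain of subalgebras preserved by $H$. This paper introduces an argument shift whose direction is itself a function of the integrals, and uses it to prove the conjecture for all nilpotent $H$ and for all finite $H$ normalizing a maximal torus. For finite $H$ in general, the conjecture is reduced to finitely many groups for each simple Lie algebra. As an application we prove the converse of a theorem of Taimanov: the fundamental groups of closed manifolds with analytically integrable geodesic flow are exactly the finitely generated virtually abelian groups. The full conjecture remains open.
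\end{abstract}

\maketitle

\section{Introduction}

The geodesic flow of an $n$-dimensional Riemannian manifold $M$ is \emph{Liouville integrable} if there are $n$ functions on $T^*M$ which Poisson commute with each other and with the energy, and whose differentials are independent on a dense open set. It is \emph{analytically integrable} if the metric and these functions are real analytic, and \emph{polynomially integrable} if the functions are moreover polynomial in the momenta.

Let $G$ be a compact connected Lie group and $H$ a closed subgroup. A bi-invariant metric on $G$ induces a \emph{normal metric} on $G/H$. Bolsinov $\&$ Jovanovi\'c~\cite{BJnoncomm} proved that its geodesic flow is always integrable in the non-commutative sense, by polynomial integrals. They call $(G,H)$ an \emph{integrable pair} if the $G$-invariant polynomial functions on $T^*(G/H)$ contain a complete commutative subalgebra (see Definition~\ref{def_pair}). The flow is then polynomially integrable. They conjectured that all pairs are integrable~\cite{BJcomplete,BJsurvey}; see also Bolsinov~\cite[Section~6]{Bol}. This is the form that the conjecture of Mishchenko $\&$ Fomenko~\cite{MFliouville} on non-commutative integrability takes for homogeneous spaces.

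The conjecture is not clear even when $H$ is finite. The flow on $G$ is integrated by shifting the argument of the invariant polynomials along a regular vector $a\in\fg$, as in Mishchenko $\&$ Fomenko~\cite{MF}. The resulting integrals are $H$-invariant if $H$ fixes $a$, but a finite subgroup may fix no nonzero vector at all, and averaging over $H$ destroys commutativity. Our main result removes this difficulty for several large classes of subgroups.

\begin{theorem}\label{thm_intro}
The pair $(G,H)$ is integrable, and the geodesic flow of every normal metric on $G/H$ is polynomially integrable, in each of the following cases:
\begin{enumerate}
\item $G$ is any compact connected Lie group and $H$ is any closed nilpotent subgroup;
\item $G$ is any compact connected Lie group and $H$ is a finite subgroup normalizing a maximal torus, for instance a finite supersolvable group or a finite group of monomial matrices in $SU(n)$;
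\item $H$ is any closed subgroup of $U(n)$ with abelian identity component $H^0$, and it is embedded in $G=U(n+m)$ by adding the regular representation of $H/H^0$, where $m=|H/H^0|$.
\end{enumerate}
\end{theorem}

\noindent
All three cases follow from a single criterion, Theorem~\ref{thm_main} in Section~\ref{sec_system}. The integrals are explicit. We choose an abelian subalgebra $\fs$ which $H$ preserves, and we let the direction of the shift depend on the $\fs$-component of the argument. This component is conserved, so the shifted functions still commute. The direction now moves together with the argument under $H$, so the shifted functions are invariant.

Taimanov~\cite{Taimanov} proved that a closed manifold with analytically integrable geodesic flow has virtually abelian fundamental group. Theorem~\ref{thm_intro} shows that there is no further restriction on this group.

\begin{theorem}\label{thm_pi1}
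A group is the fundamental group of a closed manifold with analytically integrable geodesic flow if and only if it is finitely generated and virtually abelian. Every such group occurs for a polynomially integrable flow, and every finite group occurs for one on a normal homogeneous space.
\end{theorem}

The method also says where a finite counterexample to the conjecture would have to come from. We call a finite group of automorphisms of a compact simple Lie algebra \emph{primitive} if it preserves no nonzero abelian subalgebra.

\begin{theorem}\label{thm_reduction_intro}
Each compact simple Lie algebra has only finitely many primitive groups up to conjugacy. If each primitive group leaves invariant a complete commutative set of polynomials, then $(G,H)$ is integrable for all $G$ and all finite $H$.
\end{theorem}

\noindent
A more precise version is Theorem~\ref{thm_reduction}. We do not prove the conjecture in full. In particular, we do not treat the primitive groups, and our results add nothing essentially new for connected $H$.

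We briefly describe the earlier work. Thimm~\cite{Thimm} integrated a number of examples by chains of subalgebras. Bolsinov $\&$ Jovanovi\'c~\cite{BJsbornik,BJcomplete} treated $G/T$ and further series by the argument shift and by a generalized chain method. Adjoint orbits were treated by Mykytyuk $\&$ Panasyuk~\cite{MP}, certain suborbits by Mykytyuk~\cite{Myk}, homogeneous spaces of $SO(n)$ by Dragovi\'c $\&$ Gaji\'c $\&$ Jovanovi\'c~\cite{DGJ}, and $n$-symmetric spaces by Jovanovi\'c~\cite{Jov}. The closest of these are~\cite{BJsbornik,BJcomplete}: for connected $H$ our constructions are variants of theirs, with a constant direction of shift. The idea of regarding some of the integrals as scalars comes from Sadetov's proof~\cite{Sadetov,Bol} of the Mishchenko--Fomenko conjecture for Lie algebras, where it is applied to the functions on a commutative ideal. On the topological side, Bolsinov $\&$ Taimanov~\cite{BT} showed that Taimanov's theorem fails for smooth integrals, and Liu $\&$ Liu $\&$ Zhang~\cite{LLZ} recently proved that analytically integrable geodesic flows have zero topological entropy. We have not found the converse of Taimanov's theorem in the literature.

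\subsubsection*{Structure of the article:} Section~\ref{sec_defs} recalls integrable pairs and the argument shift, and gives a criterion for integrability. Section~\ref{sec_system} constructs the integrals and proves Theorem~\ref{thm_intro}. Section~\ref{sec_applications} contains the proofs of Theorems~\ref{thm_pi1} and~\ref{thm_reduction_intro}.

\section{Fundamental definitions}\label{sec_defs}

This section fixes notation and proves two lemmas. They are variants of known facts, but we need them in a particular form.

\subsection{Integrable pairs}

We identify $\fg$ with $\fg^*$ by an invariant inner product $\langle\cdot,\cdot\rangle$, which we extend bilinearly to $\fg_\C$. Let $r$ be the rank of $\fg$ and put
\[
b=b(\fg):=\tfrac12(\dim\fg+r).
\]
For $x\in\fg$ let $\omega_x(\xi,\eta):=\langle x,[\xi,\eta]\rangle$. The Lie--Poisson bracket on $\R[\fg]$ is
\[
\{P,Q\}(x)=\omega_x(\nabla P(x),\nabla Q(x)).
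\]
The kernel of $\omega_x$ is the centralizer of $x$. We call $x$ \emph{regular} if this centralizer has dimension $r$. In that case the maximal isotropic subspaces of $\omega_x$ have dimension $b$.

Let $\fv:=\fh^\perp$, so that $T^*(G/H)=G\times_H\fv$. The momentum map of the $G$-action is $J[g,x]=\Ad_gx$, and the energy of the normal metric is $\frac12|J|^2$. The $G$-invariant polynomial functions on $T^*(G/H)$ form the algebra $\R[\fv]^H$. Up to sign, their bracket is given by the formula above, with gradients taken in $\fv$; see~\cite{BJnoncomm}.

For $x\in\fv$ we have $\omega_x(\fh,\fh)=0$, and $\omega_x(\fh,\nabla P(x))=0$ for every $H^0$-invariant polynomial $P$. This has two consequences. First, restriction from $\fg$ to $\fv$ preserves the brackets of $H^0$-invariant polynomials. Second, if $\cB\subset\R[\fv]^H$ is Poisson commutative, then $\fh+\nabla\cB(x)$ is isotropic for $\omega_x$.

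\begin{definition}\label{def_pair}
A Poisson commutative subalgebra $\cB\subset\R[\fv]^H$ is \emph{complete} if $\fh+\nabla\cB(x)$ is a maximal isotropic subspace of $(\fg,\omega_x)$ for generic $x\in\fv$. The pair $(G,H)$ is \emph{integrable} if such a subalgebra exists.
\end{definition}

We will often check at a complex point that the differentials of some real polynomials have a given rank. A minor which is nonzero at a complex point is nonzero at a generic real point, so this suffices.

\subsection{The argument shift}

Let $\Phi_1,\dots,\Phi_r$ be homogeneous generators of $\R[\fg]^G$, of degrees $d_1,\dots,d_r$, and expand
\[
\Phi_i(x+ta)=\sum_{k=0}^{d_i}\Phi_{i,k}(x,a)\,t^k .
\]
For $x,a\in\fg_\C$ let $V(x,a)$ be the span of the gradients at $x$ of the functions $\Phi_{i,k}(\cdot,a)$. Equivalently, it is the span of the vectors $\nabla\Phi_i(x+ta)$ for $t\in\C$. By homogeneity, $V(x,a)=V(a,x)$.

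Let $\ft$ be the Lie algebra of a maximal torus, and choose positive roots. Let $\fn\subset\fg_\C$ be the sum of the negative root spaces, let $\fb:=\ft_\C\oplus\fn$, and let $f\in\fn$ be a sum of nonzero root vectors, one for each negative simple root. Note that $\dim\fb=b$. We use the following classical results.
\begin{enumerate}[label=(\alph*)]
\item\label{fact_MF} For fixed $a$, the functions $\Phi_{i,k}(\cdot,a)$ Poisson commute (Mishchenko $\&$ Fomenko~\cite{MF}).
\item\label{fact_K} If $x\in\fg_\C$ is regular, then $\nabla\Phi_1(x),\dots,\nabla\Phi_r(x)$ form a basis of its centralizer. All elements of $f+\ft_\C$ are regular (Kostant~\cite{Kostant63}).
\end{enumerate}

For regular $a$ the next lemma is due to Kostant~\cite{Kostant09}. The proof by linear pencils follows the method of Bolsinov~\cite{Bol91}.

\begin{lemma}\label{lem_span}
Let $a\in\ft$ lie in the closed positive Weyl chamber, and let $\fl$ be its centralizer in $\fg$. Let $\fu$ be the sum of the negative root spaces which are not contained in $\fl_\C$. For $y\in\ft_\C$ put $V:=V(f+y,a)$. Then
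\[
V\subset\fb\qquad\text{and}\qquad [a,V]=\fu .
\]
If $a$ is regular, then $V=\fb$.
\end{lemma}

\begin{proof}
Grade $\fb=\bigoplus_{j\ge0}\fg_{-j}$ by height. Since $f$ lies in a principal $\mathfrak{sl}_2$-triple, $[f,\fg_{-j}]=\fg_{-j-1}$ for $j\geq 0$. Moreover, $\ad y$ kills $\fg_0$ and preserves each $\fg_{-j}$. Induction on $j$ shows that
\begin{equation}\label{eq_onto}
\ad(f+y)\colon\fb\to\fn\quad\text{is surjective for every }y\in\ft_\C .
\end{equation}
Consider $A:=\ad(f+y)$ and $B:=\ad a$ as maps $\fb\to\fn$. By~\eqref{eq_onto}, the kernel $K_t$ of $A+tB$ has dimension $r$ for every $t\in\C$. By~\ref{fact_K}, it is the full centralizer of $f+y+ta$ and is spanned by the vectors $\nabla\Phi_i(f+y+ta)$. These vectors are polynomial in $t$. Hence $V\subset\fb$, and $V$ is the sum of the $K_s$ for $s$ in any infinite subset of $\C$.

On $K_s$ we have $A+tB=(t-s)B$. Summing over $s\neq t$ gives $(A+tB)V=BV$ for every $t$. Therefore $A$ and $B$ induce maps
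\[
\bar A,\bar B\colon\fb/V\to\fn/BV .
\]
The map $\bar A+t\bar B$ is surjective by~\eqref{eq_onto}. It is injective because $(A+tB)V=BV$ and $K_t\subset V$. So $C:=\bar A^{-1}\bar B$ is defined and $1+tC$ is invertible for all $t\in\C$, which means that $C$ is nilpotent.

We have $\ker B=\fb\cap\fl_\C$ and $B\fb=\fu$. Write $f=f_\fl+f'$ with $f_\fl\in\fl_\C$ and $f'\in\fu$. By the choice of the chamber, $f_\fl$ plays the role of $f$ for the Lie algebra $\fl$. Applying~\eqref{eq_onto} to $\fl$ gives $\fn=A(\ker B)+B\fb$. It follows that $\fb/V=\ker C+\im C$, and so $\im C=\im C^2$. Since $C$ is nilpotent, $C=0$. This says that $BV=B\fb=\fu$.

If $a$ is regular, then $\fu=\fn$. Also $V$ contains the leading coefficients $\nabla\Phi_i(a)$, which span $\ft_\C$ by~\ref{fact_K}. Hence $V=\fb$.
\end{proof}

\subsection{A criterion for integrability}

We say that $H$ has \emph{property} (I) on $\fg$ if $\fv$ contains a regular element and $\R[\fv]^H$ contains $b(\fg)-\dim\fh$ algebraically independent Poisson commuting polynomials. The next lemma is a case of the reduction in~\cite[Section~6.2]{BJsurvey}.

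\begin{lemma}\label{lem_criterion}
If $H$ has property \textup{(I)} on $\fg$, then $(G,H)$ is integrable and the geodesic flow of the normal metric on $G/H$ is polynomially integrable.
\end{lemma}

\begin{proof}
Let $\cB$ be the algebra generated by the given polynomials. A generic $x\in\fv$ is regular and satisfies $\dim(\fh+\nabla\cB(x))=b$, so $\cB$ is complete.

Fix such an $x$. Lemma~\ref{lem_span}, applied with $a=x$ and $y=0$, gives $\dim V(x,f)=\dim V(f,x)=b$. Hence $\dim V(x,c)=b$ for some real $c\in\fg$. The functions $\Phi_{i,k}(J,c)$ on $T^*(G/H)$ commute with each other by~\ref{fact_MF}. They commute with $\cB$ by Noether's theorem. The energy is $G$-invariant and is a function of $J$, so it commutes with both families.

Pull all these functions back to $G\times\fv$ and differentiate at $(e,x)$ in a direction $(\xi,\eta)\in\fg\times\fv$. The functions in $\cB$ give the covectors $\langle w,\eta\rangle$ with $w\in\nabla\cB(x)$. The others give the covectors
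\[
\langle[x,u],\xi\rangle+\langle u,\eta\rangle,\qquad u\in V(x,c)\cap\fg .
\]
Since $x$ is regular, the vectors $[x,u]$ span a space of dimension at least $b-r$. The total rank is therefore at least
\[
(b-\dim\fh)+(b-r)=\dim G/H .
\]
The functions are analytic and $G\times\fv$ is connected, so the same bound holds on a dense open set.
\end{proof}

\section{A family of invariant integrals}\label{sec_system}

Here we define the integrals and prove Theorem~\ref{thm_intro}.

\subsection{The system}

Let $\fs\subset\fv$ be an abelian subalgebra of $\fg$ which is preserved by $H$. Let $\fl$ be its centralizer in $\fg$, and let $\pi\colon\fg\to\fs$ be the orthogonal projection. For $\xi\in\fh$ and $\sigma,\sigma'\in\fs$ we have $[\xi,\sigma]\in\fs$ and
\[
\langle[\xi,\sigma],\sigma'\rangle=\langle\xi,[\sigma,\sigma']\rangle=0 .
\]
Hence $\fh\subset\fl$, and the normal subgroup
\[
Z:=\{h\in H\mid \Ad_h\sigma=\sigma\text{ for all }\sigma\in\fs\}
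\]
contains $H^0$. So $W:=H/Z$ is a finite group which acts faithfully on $\fs$.

For a polynomial map $\alpha\colon\fs\to\fl$ define
\begin{equation}\label{eq_system}
F_{i,k}(x):=\Phi_{i,k}\bigl(x,\alpha(\pi(x))\bigr).
\end{equation}
Let $\cA_\alpha\subset\R[\fg]$ be the algebra generated by the $F_{i,k}$ and by the linear functions $\langle\sigma,\cdot\rangle$ with $\sigma\in\fs$. If $\alpha$ is constant, then the $F_{i,k}$ are the usual shifts.

\begin{theorem}\label{thm_main}
Suppose that $Z$ lies in a maximal torus $T$ of $G$ with $\fs\subset\ft$. Then there is an $H$-equivariant polynomial map $\alpha\colon\fs\to\fl$ such that the $H$-invariant elements of $\cA_\alpha$ restrict to a complete commutative subalgebra of $\R[\fv]^H$. Moreover, $H$ has property \textup{(I)} on $\fg$, so the geodesic flow on $G/H$ is polynomially integrable.
\end{theorem}

This follows from Lemma~\ref{lem_criterion} and from Propositions~\ref{prop_commute}, \ref{prop_invariant} and~\ref{prop_independent} below.

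\subsection{Commutativity}

\begin{proposition}\label{prop_commute}
The algebra $\cA_\alpha$ is Poisson commutative for every polynomial map $\alpha\colon\fs\to\fl$.
\end{proposition}

\begin{proof}
Fix $x\in\fg$ and put $a:=\alpha(\pi(x))$. Let $u_{i,k}$ be the gradient at $x$ of $\Phi_{i,k}(\cdot,a)$, with $a$ held constant. By the chain rule,
\begin{equation}\label{eq_gradient}
\nabla F_{i,k}(x)\in u_{i,k}+\fs .
\end{equation}
So it is enough to show that $\fs$ and the $u_{i,k}$ span an isotropic subspace for $\omega_x$. We have $\omega_x(u_{i,k},u_{j,l})=0$ by~\ref{fact_MF}, and $\omega_x(\fs,\fs)=0$ because $\fs$ is abelian. Let $\sigma\in\fs$. Since $[\sigma,a]=0$, the function $\Phi_{i,k}(\cdot,a)$ is invariant under $\exp(\R\sigma)$. Thus
\[
\omega_x(\sigma,u_{i,k})=-\langle[\sigma,x],u_{i,k}\rangle=0 .\qedhere
\]
\end{proof}

\subsection{Invariance}

For the rest of the proof of Theorem~\ref{thm_main} we assume $Z\subset T$ and $\fs\subset\ft$. Choose a regular element $a\in\ft$. Choose also $\mu\in\fs$ with trivial stabilizer in $W$, which is possible because $W$ is finite and acts faithfully.

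\begin{proposition}\label{prop_invariant}
There is an $H$-equivariant polynomial map $\alpha\colon\fs\to\fl$ with $\alpha(\mu)=a$. For this map the functions $F_{i,k}$ are $H$-invariant.
\end{proposition}

\begin{proof}
Let $E\subset\fl$ be the subspace of vectors fixed by $Z$. It contains $\ft$. It is preserved by $H$ because $Z$ is normal, and $H$ acts on it through $W$. Choose a polynomial $\varphi$ on $\fs$ with $\varphi(\mu)=1$ and $\varphi(w\mu)=0$ for all $w\neq1$. Then
\[
\alpha(\sigma):=\sum_{w\in W}\varphi(w^{-1}\sigma)\,wa
\]
is an equivariant map $\fs\to E$ with $\alpha(\mu)=a$. The projection $\pi$ is equivariant as well, and $\Phi_{i,k}(\Ad_hx,\Ad_hx')=\Phi_{i,k}(x,x')$ for all $h\in G$. So~\eqref{eq_system} is $H$-invariant.
\end{proof}

\subsection{Independence}

\begin{proposition}\label{prop_independent}
Let $\alpha$ be as in Proposition~\ref{prop_invariant}. The space $\fv$ contains regular elements, and the restrictions to $\fv$ of the $H$-invariant elements of $\cA_\alpha$ include $b-\dim\fh$ algebraically independent polynomials.
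\end{proposition}

\begin{proof}
Choose the positive roots so that $a$ lies in the positive chamber, and consider the complex point
\[
x:=f+\mu .
\]
Since $H^0\subset Z\subset T$, we have $\fh\subset\ft$. As $f$ is orthogonal to $\ft$ and $\mu\in\fv$, it follows that $x\in\fv_\C$ and $\pi(x)=\mu$. The point $x$ is regular by~\ref{fact_K}, so generic elements of $\fv$ are regular.

The algebra $\cA_\alpha$ contains the $H$-invariant functions $P\circ\pi$ with $P\in\R[\fs]^W$. Their gradients at $x$ span $\fs_\C$. Indeed, $\mu$ has trivial stabilizer, so we can prescribe the $1$-jets of a polynomial along $W\mu$ and then sum over $W$.

By~\eqref{eq_gradient}, which also holds at complex points, the gradients of these functions and of the $F_{i,k}$ together span $\fs_\C+V(x,a)$. This space equals $\fb$ by Lemma~\ref{lem_span}. A covector $\langle u,\cdot\rangle$ vanishes on $\fv_\C$ exactly when $u\in\fh_\C$, and $\fh_\C\subset\fb$. Hence the differentials of the restrictions have rank $b-\dim\fh$ at $x$.
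\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\subsection{Nilpotent and monomial subgroups}

We need the following theorem of Borel $\&$ Serre~\cite{BS}. Suppose that a closed subgroup $H$ of a compact connected Lie group has a finite series of closed subgroups, each normal in $H$, whose successive quotients are finite cyclic groups or circles. Then $H$ normalizes a maximal torus.

\begin{proof}[Proof of Theorem~\ref{thm_intro}]
Suppose first that $H$ normalizes a maximal torus $T$ and that $H^0$ is central in $H$. Then $H^0\subset T$, and $\fs:=\ft\cap\fv$ is preserved by $H$. Every element of $Z$ fixes $\ft=\fs\oplus\fh$ pointwise, and hence lies in $T$. So Theorem~\ref{thm_main} applies.

This proves case 2). Finite supersolvable groups are included by the theorem of Borel $\&$ Serre.

If $H$ is nilpotent, then its adjoint action on $\fh$ is both unipotent and orthogonal, hence trivial. So $H^0$ is a central torus. The finite nilpotent group $H/H^0$ is supersolvable, so the theorem of Borel $\&$ Serre shows that $H$ normalizes a maximal torus. This proves case 1).

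In case 3), let $\fs$ be the space of diagonal matrices in the block $\mathfrak u(m)$. It is orthogonal to $\fh\subset\mathfrak u(n)$, and $H$ permutes its coordinates through the regular representation. Thus $Z=H^0$. This torus commutes with $\exp\fs$, so both lie in a common maximal torus, and Theorem~\ref{thm_main} applies again.
\end{proof}

\begin{example}[{\bf Monomial subgroups of $SU(n)$}]
Write $x\in\mathfrak{su}(n)$ as $x=\mathrm iX$ with $X$ Hermitian, and let $D$ be the diagonal part of $X$. Let $\fs$ be the diagonal subalgebra and take $\alpha$ to be the inclusion, which is equivariant and has regular values. The integrals are the coefficients in $t$ of
\[
\tr\,(X+tD)^k,\qquad 2\le k\le n .
\]
They are invariant under all unitary monomial matrices at once. For $n=3$ we obtain the five independent commuting functions
\[
\tr D^2,\qquad \tr D^3,\qquad \tr X^2,\qquad \tr X^3,\qquad \tr(X^2D).
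\]
\end{example}

\section{Fundamental groups and finite isotropy}\label{sec_applications}

In this section we draw two consequences from the construction.

\subsection{The converse of Taimanov's theorem}

\begin{proof}[Proof of Theorem~\ref{thm_pi1}]
Necessity is Taimanov's theorem~\cite{Taimanov}. Conversely, let $\Pi$ be finitely generated and virtually abelian. Choose a normal subgroup $\Lambda\cong\Z^d$ of finite index, and put $\Gamma:=\Pi/\Lambda$. Since $H^2(\Gamma,\Lambda\otimes\R)=0$, the group $\Pi$ acts affinely on $\R^d=\Lambda\otimes\R$, with $\Lambda$ acting as a lattice of translations. The linear part of the action factors through $\Gamma$, so it preserves a Euclidean metric.

Let $\rho$ be the regular representation of $\Gamma$ by permutation matrices. The map $\gamma\mapsto\operatorname{diag}(\rho(\gamma),\det\rho(\gamma))$ embeds $\Gamma$ as a monomial subgroup of $G:=SU(|\Gamma|+1)$. Let $\Pi$ act on $\R^d\times G$ by
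\[
\gamma\cdot(q,g):=(\gamma q,\ g\bar\gamma^{-1}),
\]
where $\bar\gamma$ is the image of $\gamma$ in $\Gamma$. This action is properly discontinuous and cocompact, and it preserves the product of the Euclidean metric and a bi-invariant metric. It is free: an element with a fixed point has $\bar\gamma=1$, so it is a translation in $\Lambda$, and hence trivial. Since $G$ is simply connected, the quotient $M$ is a closed analytic Riemannian manifold with fundamental group $\Pi$.

Take $d$ algebraically independent $\Gamma$-invariant polynomials in the momenta of $\R^d$. Take also the $\dim G$ commuting integrals on $T^*(G/\Gamma)$ given by Theorem~\ref{thm_intro}, lifted to $T^*G$. All these functions descend to $T^*M$. They commute with each other and with the energy, and they are generically independent. So the flow on $M$ is polynomially integrable. If $\Pi$ is finite, then $M=G/\Gamma$.
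\end{proof}

\subsection{Passing to the centralizer of a torus}

To argue by induction we must allow outer automorphisms. In this subsection $\fg$ is a compact Lie algebra and $H$ is a compact group acting on it by orthogonal automorphisms. We assume that the action of $H^0$ is generated by $\ad\fh$ for an $H$-stable subalgebra $\fh\subset\fg$. Property (I) makes sense in this setting, and so do the definitions of $\fl$, $\pi$ and $\cA_\alpha$. We still have $\fh\subset\fl$, and Proposition~\ref{prop_commute} still holds.

We use the following observation. If a finite group acts on an algebra of polynomials, then the algebra is integral over its invariants, so the two have the same transcendence degree.

\begin{proposition}\label{prop_induction}
Let $\fs\subset\fv$ be an $H$-stable abelian subalgebra with centralizer $\fl$. If $H$ has property \textup{(I)} on $\fl$, then it has property \textup{(I)} on $\fg$.
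\end{proposition}

\begin{proof}
Let $\cB$ be generated by $b(\fl)-\dim\fh$ independent commuting $H$-invariant polynomials on $\fl\cap\fv$. Extend them to $\fv=(\fl\cap\fv)\oplus\fl^\perp$ by orthogonal projection. Their gradients lie in $\fl$, so they still commute.

Let $\alpha\colon\fs\to\fl$ be the inclusion. The algebra $\cA_\alpha$ is generated by the linear functions on $\fs$ and by the functions $\Phi(x+t\pi(x))$, where $t\in\R$ and $\Phi$ runs through the $\ad\fg$-invariant polynomials. It is therefore preserved by $H$. Its elements are invariant under $\ad\fl$, because $\fl$ centralizes $\fs$. Hence they are $H^0$-invariant, and their restrictions to $\fv$ commute with $\cB$.

Thus $\cB$ and $\cA_\alpha|_\fv$ generate a commutative algebra on which $H$ acts through a finite group. It remains to show that $\fv$ contains regular elements and that this algebra has transcendence degree at least $b(\fg)-\dim\fh$. Since the gradients of $\cB$ lie in $\fl$, it is enough to find a regular $x\in\fv_\C$ at which the gradients of $\cA_\alpha$ span a space of dimension at least $b(\fg)-b(\fl)$ modulo $\fl_\C$.

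Choose $y\in\fl\cap\fv$ generic, so that $y$ is regular in $\fl$ and the centralizer of $a:=\pi(y)$ is $\fl$. Let $\ft$ be the centralizer of $y$ in $\fl$. It is a Cartan subalgebra of $\fg$ and contains $\fs$. We use the notation of Lemma~\ref{lem_span} and its proof, and note that $\dim\fu=b(\fg)-b(\fl)$. Since $y$ is regular in $\fl$, there is $g\in\exp(\fn\cap\fl_\C)$ with $\Ad_g(f_\fl+y)=y$. This element fixes $a$ and preserves $\fl_\C$ and $\fu$. The point
\[
x:=\Ad_g(f+y)=y+\Ad_gf'
\]
is regular by~\ref{fact_K}. Since $\fu$ is orthogonal to $\fl$, it lies in $\fv_\C$ and satisfies $\pi(x)=a$. By~\eqref{eq_gradient}, the gradients of $\cA_\alpha$ at $x$ span $V(x,a)=\Ad_gV(f+y,a)$ modulo $\fl_\C$. The kernel of $\ad a$ is $\fl_\C$, so Lemma~\ref{lem_span} shows that this space has dimension $\dim\fu$ modulo $\fl_\C$.
\end{proof}

\begin{example}[{\bf Wreath products}]
Suppose that $K\subset SU(k)$ has property (I) on $\mathfrak{su}(k)$. One example is $K=SO(k)$, with the $k-1$ Casimir functions. Let $H=K^m\rtimes S_m\subset U(km)$ be the group of block monomial matrices with blocks in $K$, and let $\fs$ consist of the block scalar matrices. Then $\fl=\mathfrak u(k)^m$. The $m$ copies of the system for $K$, together with the linear functions on $\fs$, generate an $H$-stable commutative algebra. Passing to its invariants shows that $H$ has property (I) on $\fl$. By Proposition~\ref{prop_induction} and Lemma~\ref{lem_criterion}, the pair $(U(km),H)$ is integrable.
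\end{example}

\subsection{Reduction to primitive groups}

For a finite group, property (I) says that there are $b(\fg)$ independent commuting invariant polynomials on $\fg$. In view of Lemma~\ref{lem_criterion}, the following result implies Theorem~\ref{thm_reduction_intro}.

\begin{theorem}\label{thm_reduction}
The following hold:
\begin{enumerate}
\item A compact simple Lie algebra has finitely many primitive groups up to conjugacy.
\item Let $H$ be a finite group of automorphisms of a compact Lie algebra $\fg$. Suppose that every primitive group of every compact simple Lie algebra of dimension at most $\dim\fg$ has property \textup{(I)}. Then $H$ has property \textup{(I)} on $\fg$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Let $\fg$ be simple. By the Bieberbach--Frobenius proof of Jordan's theorem, there is $\varepsilon>0$ such that, in every finite subgroup of $O(\fg)$, the elements with $\|h-1\|<\varepsilon$ commute. After shrinking $\varepsilon$, the logarithms of such elements of $\operatorname{Aut}\fg$ lie in $\ad\fg\cong\fg$. They commute and are permuted by conjugation, so they span a stable abelian subalgebra.

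A primitive group therefore contains no such element other than the identity. By compactness of $\operatorname{Aut}\fg$, its order is bounded in terms of $\fg$. Homomorphisms from a finite group to a compact Lie group form a compact space and are locally rigid up to conjugacy. So there are only finitely many conjugacy classes of subgroups of bounded order.

2) We fix an $H$-invariant inner product and use induction on $\dim\fg$. The abelian case is clear.

Suppose that $\fg$ is neither abelian nor simple. Choose one simple ideal in each $H$-orbit. By induction, it carries a complete commutative set of polynomials invariant under its stabilizer. Transport these sets by $H$ to the other simple ideals, and add the linear functions on the center. They generate an $H$-stable commutative algebra of transcendence degree $b(\fg)$, and we pass to its invariants.

If $\fg$ is simple and $H$ is primitive, the claim is the hypothesis. Otherwise $H$ preserves a nonzero abelian subalgebra, whose centralizer $\fl$ is a proper subalgebra. By induction $H$ has property (I) on $\fl$, and Proposition~\ref{prop_induction} applies.
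\end{proof}

The proof only uses the primitive groups which are actually met in the induction. On $\mathfrak{su}(2)$ every finite group has property (I), since we can take $|x|^2$ and any invariant polynomial independent of it. This gives further unconditional cases.

\begin{example}
Let $H\subset SU(3)$ be a finite subgroup which is reducible or monomial. It preserves a nonzero abelian subalgebra, whose centralizer is abelian or isomorphic to $\mathfrak u(2)$. So $(SU(3),H)$ is integrable. The method does not apply to Klein's group of order $168$ or to Valentiner's group of order $1080$, which act irreducibly on $\mathfrak{su}(3)$. We do not know whether these two pairs are integrable.
\end{example}

\end{document}
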